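\documentclass[11pt]{article}
\usepackage[margin=2.3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{defn}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\bp}{\mathbf p}
\newcommand{\eps}{\varepsilon}
\newcommand{\hu}{\overline h}
\newcommand{\hl}{\underline h}
\newcommand{\cE}{\mathcal E}
\newcommand{\GCH}{\Gamma_{\mathrm{CH}}}
\newcommand{\LT}{\log\frac1\Theta}

\title{The critical field and the Connor--Hastie rate\\ for relativistic runaway electrons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the relativistic Fokker--Planck equation for an electron in a plasma of temperature $\Theta mc^2$ and ion charge $Z$, under a constant electric field $E$. At every temperature, the electron runs away if and only if $E$ strictly exceeds a critical field. Near that field the runaway rate vanishes like a power of the excess field, with an explicit exponent close to $\frac{1+Z}{2\Theta}-1$ for small $\Theta$. For a fixed supercritical field and $\Theta\to0$, we prove the formula for the rate that Connor and Hastie obtained by matched asymptotics in 1975. The result includes both exponential terms and the power of the temperature in the prefactor, and holds up to a bounded factor.
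\end{abstract}

\section{Introduction}

The subject of this paper is the linear kinetic equation
\begin{equation}\label{kinetic}
\partial_tf+\alpha\,\partial_{p_3}f=\frac1{p^2}\partial_p\Big(p^2\big(A\,\partial_pf+Ff\big)\Big)+\frac{B}{p^2}\Delta_Sf,\qquad t>0,\ \bp\in\R^3 .
\end{equation}
It describes the momentum distribution of test electrons that are accelerated by an electric field and undergo Coulomb collisions with a plasma at equilibrium. Here $p=|\bp|$, the field points along the third axis, and $\Delta_S$ is the Laplacian of the unit sphere. Momentum is measured in units of $mc$, so that the Lorentz factor and the speed are
\[
\gamma=\sqrt{1+p^2},\qquad v=p/\gamma .
\]
The field is $E=\alpha E_c$ with $\alpha>0$ and $E_c=ne^3\ln\Lambda/(4\pi\epsilon_0^2mc^2)$, and the unit of time is $mc/(eE_c)$. The background has temperature $\Theta mc^2$ and ion charge $Z\ge0$. We use the standard collision coefficients \cite{papp,lsf}
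\begin{equation}\label{coeff}
A=\frac{G(\xi)}{v},\qquad F=\frac{G(\xi)}{\Theta},\qquad B=\frac{Z+\Phi(\xi)-G(\xi)+\Theta v^2}{2v},\qquad \xi=\frac{v}{\sqrt{2\Theta}},
\end{equation}
where $\Phi$ is the error function and $G(\xi)=(\Phi(\xi)-\xi\Phi'(\xi))/(2\xi^2)$. For small $\Theta$ these reduce to the test-particle Landau operator at thermal speeds. At higher speeds they reduce to the operator of Connor and Hastie \cite{ch}, in which $F=v^{-2}$, $A=\Theta v^{-3}$ and $B=(1+Z)/(2v)$.

The friction $F$ decreases at high speed. An electron that is pushed far enough into the tail of the distribution may therefore be accelerated forever. This is the Dreicer mechanism, one of the primary sources of the runaway electron beams that form in tokamak disruptions; see the review \cite{bahl}. We want to know for which fields it operates, and at what rate. We first describe what is known.

\subsubsection*{The non-relativistic theory}

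After the work of Dreicer \cite{dreicer}, the rate in a weak field was computed formally by Gurevich \cite{gurevich}, Kruskal and Bernstein \cite{kb}, and Lebedev \cite{lebedev}. The small parameter is $\alpha\Theta$, the ratio of $E$ to the Dreicer field. Matching expansions in five regions of velocity space, Kruskal and Bernstein found a rate proportional to
\begin{equation}\label{KB}
\Theta^{-3/2}(\alpha\Theta)^{-\frac{3(1+Z)}{16}}\exp\Big(-\frac1{4\alpha\Theta}-\sqrt{\frac{1+Z}{\alpha\Theta}}\Big).
\end{equation}
In this theory the friction tends to zero at infinity, and there is no threshold field.

\subsubsection*{The relativistic theory}

Connor and Hastie \cite{ch} observed that the relativistic friction has a positive limit at infinity, so that runaway should require $\alpha>1$. For such fields their matched expansions give, up to an undetermined factor of order one, the rate
\begin{equation}\label{CH}
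\GCH=\Theta^{-3/2}(\alpha\Theta)^{-\omega}\exp\Big(-\frac I\Theta-\frac J{\sqrt\Theta}\Big),
\end{equation}
where
\begin{gather}
I=2\alpha-1-2\sqrt{\alpha(\alpha-1)},\qquad
J=\sqrt{\frac{(1+Z)\alpha}{\alpha-1}}\,\arcsin\frac1{\sqrt\alpha},\label{IJ}\\
\omega=\frac1{16(\alpha-1)}\Big[(1+Z)\alpha-Z+7+2(1+Z)(\alpha-2)\sqrt{\frac\alpha{\alpha-1}}\,\Big].\label{omega}
\end{gather}
As $\alpha\to\infty$ these three coefficients reduce to those of \eqref{KB}. Formula \eqref{CH} is the standard expression for the Dreicer source in runaway modelling \cite{bahl}. The behaviour near the threshold has been examined experimentally \cite{granetz} and numerically \cite{stahl}.

\subsubsection*{Rigorous results}

Conditions for runaway in linear Boltzmann models were given in \cite{fmp,poupaud}. For diffusions with small noise, the exponential order of escape rates follows from Freidlin--Wentzell theory \cite{fw}. Prefactors are known for reversible diffusions \cite{begk} and for non-reversible ones with an explicit invariant measure \cite{lms}. These results do not apply to \eqref{kinetic}. Only the radial noise is small, the angular noise is of order one, and no explicit invariant measure is available. This mixture produces the term $J/\sqrt\Theta$, which has no counterpart in the Eyring--Kramers law. We are not aware of a published proof of \eqref{CH}, or of a determination of the rate at the threshold.

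\subsection{Main results}

Let $\bp_t$ be the diffusion whose law evolves by \eqref{kinetic}, and let $p_t=|\bp_t|$. We call $p_T=\sqrt\Theta$ the thermal momentum and $\{p\le p_T\}$ the thermal ball.

\begin{defn}\label{ratedef}
Start the diffusion at a nonzero point of the thermal ball. The runaway rate $\Gamma$ is defined by
\[
\frac1\Gamma=\mathbb E\int_0^\infty\mathbf 1_{\{p_t\le p_T\}}\,dt\in(0,\infty].
\]
\end{defn}

This is the flux-over-population rate of the physics literature. If a source in the thermal ball injects electrons at unit rate, the steady state carries unit flux to infinity and has $1/\Gamma$ electrons in the ball. For small $\Theta$ the ball holds a fraction of order one of the Maxwellian. All estimates below are uniform in the starting point.

Our first result concerns the threshold and holds at every temperature. The coefficients \eqref{coeff} have positive limits $A_\infty,F_\infty,B_\infty$ as $p\to\infty$, obtained by setting $v=1$. Put
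\begin{equation}\label{kappa}
\alpha_c=F_\infty,\qquad \kappa=\frac{B_\infty}{A_\infty}-1 .
\end{equation}
Then $\alpha_c<1$. As $\Theta\to0$, we have $\alpha_c=1$ and $\kappa=\frac{1+Z}{2\Theta}-1$ up to errors $O(e^{-1/(3\Theta)})$.

\begin{theorem}\label{threshold}
Fix $\Theta>0$ and $Z\ge0$. Then $\kappa>0$, and the following hold.
\begin{itemize}
\item[(i)] If $0<\alpha\le\alpha_c$, then almost surely the electron returns to the thermal ball at arbitrarily large times, and $\Gamma=0$.
\item[(ii)] If $\alpha>\alpha_c$, then $p_t\to\infty$ almost surely.
\item[(iii)] There is $C=C(\Theta,Z)$ such that
\[
C^{-1}(\alpha-\alpha_c)^\kappa\le\Gamma\le C(\alpha-\alpha_c)^\kappa\qquad\text{for }\alpha_c<\alpha\le2\alpha_c .
\]
\end{itemize}
\end{theorem}

The value of the threshold is the one predicted in \cite{ch}. The power law in (iii), which appears to be new, differs from what \eqref{CH} suggests: for fixed $\Theta<1$, $\GCH$ vanishes faster than any power of $\alpha-1$ as $\alpha\downarrow1$.

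Our second result is that the Connor--Hastie formula is correct for every fixed field above the threshold.

\begin{theorem}\label{main}
Fix $\alpha>1$ and $Z\ge0$. There are positive constants $C$ and $\Theta_0$, depending on $\alpha$ and $Z$, such that
\[
C^{-1}\,\GCH\le\Gamma\le C\,\GCH\qquad\text{for all }0<\Theta\le\Theta_0 .
\]
\end{theorem}

\subsubsection*{Remarks}

First, Theorem \ref{main} determines $\log\Gamma$ up to $O(1)$, which is the precision of \eqref{CH}. We do not identify the remaining factor, and we do not prove that $\Gamma/\GCH$ converges.

Second, by Theorem \ref{threshold}(iii) the constants in Theorem \ref{main} cannot be uniform down to the threshold, even if $\alpha$ is replaced by $\alpha/\alpha_c$ in \eqref{CH}. The two regimes have different bottlenecks. In Theorem \ref{main}, escape is decided near the critical momentum
\[
p_c=(\alpha-1)^{-1/2},
\]
where the field balances the friction. In Theorem \ref{threshold}, angular scattering acts as an extra drag of order $1/p$, and escape is decided at the much larger momentum $(\alpha-\alpha_c)^{-1}$.

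Finally, as in \cite{ch}, the background is fixed. Equation \eqref{kinetic} does not include radiation losses or the avalanche caused by close collisions.

\subsection{Strategy of the proof}

Both theorems are estimates on the probability $h$ that an electron never returns to the thermal ball. This function solves the stationary backward equation, and we bound it by explicit sub- and supersolutions. Section \ref{sec:threshold} relates $\Gamma$ to $h$ by Khasminskii's decomposition into cycles \cite{khas} and proves Theorem \ref{threshold}. There we use a parabolic coordinate that behaves like a one-dimensional process with inverse-linear drift, of the kind studied by Lamperti \cite{lamperti}.

For Theorem \ref{main} we divide momentum space into three ranges. The estimates for these ranges are stated in Section \ref{sec:estimates} and combined in Section \ref{sec:main}. Their proofs are in Sections \ref{sec:barriers} and \ref{sec:ends}. The relevant scales were identified in \cite{kb,ch}. The main step here is a single approximate solution that is valid from $p\asymp\Theta^{1/4}$ to beyond $p_c$. It passes through the layer $|p-p_c|\asymp\Theta^{1/3}$, so no matching is needed there. Its corrector comes from a solvability condition, as in the perturbed test function method \cite{psv,evans}. One further term turns it into a barrier that is valid at all angles.

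\section{The critical field}\label{sec:threshold}

\subsection{The escape probability}

Let $\mu$ be the cosine of the angle between $\bp$ and the field. On functions of $(p,\mu)$, the generator of $\bp_t$ is
\begin{equation}\label{L}
L=\frac1{p^2}\partial_p\big(p^2A\,\partial_p\big)+(\alpha\mu-F)\partial_p+\frac B{p^2}\Delta_S+\frac\alpha p(1-\mu^2)\partial_\mu,\qquad \Delta_S=\partial_\mu(1-\mu^2)\partial_\mu .
\end{equation}
The generator is elliptic with smooth coefficients on $\R^3\setminus\{0\}$. Since $A$ is smooth and positive up to $p=0$, we have $L\log(1/p)=-Ap^{-2}+O(p^{-1})<0$ near the origin, so the origin is never reached. The radial coefficients are bounded for large $p$, so there is no explosion.

For $p\ge p_T$, let $h(p,\mu)$ be the probability of never visiting the thermal ball. It satisfies $Lh=0$ for $p>p_T$. We write
\[
\hu(p)=\max_\mu h(p,\mu),\qquad \hl(p)=\min_\mu h(p,\mu),\qquad M(p)=e^{-(\gamma-1)/\Theta},
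\]
and denote by $T_r$ the hitting time of the sphere $p=r$. The letters $c,C$ denote positive constants, and $\asymp$ means that the ratio of the two sides lies between two such constants.

\begin{lemma}\label{cycles}
We have $c\,\hl(2p_T)\le\Theta^{3/2}\Gamma\le C\,\hu(2p_T)$, with constants that depend only on upper bounds for $\alpha$ and $\Theta$.
\end{lemma}

\begin{proof}
On functions of $r=p/p_T\in(0,2]$,
\[
\Theta^{3/2}L=\tilde A\Big(\partial_r^2+\frac2r\partial_r\Big)+O(1)\,\partial_r,\qquad \tilde A=\frac{G(\xi)}{\sqrt2\,\xi}\asymp1 .
\]
For a large constant $m$, it follows that $\Theta^{3/2}Le^{mr^2}\ge1$ and $\Theta^{3/2}Le^{-mr^2}\ge-C\mathbf 1_{\{r\le1\}}$. Start in the thermal ball and apply It\^o's formula to these two functions. The first gives $\mathbb ET_{2p_T}\le C\Theta^{3/2}$. The second shows that the expected time spent in the thermal ball before $T_{2p_T}$ is at least $c\Theta^{3/2}$.

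Call a passage from the thermal ball to the sphere $p=2p_T$ a cycle. Given the past, each cycle is the last one with probability between $\hl(2p_T)$ and $\hu(2p_T)$. The expected number of cycles therefore lies between $1/\hu(2p_T)$ and $1/\hl(2p_T)$. The strong Markov property completes the proof.
\end{proof}

The same test function $e^{mr^2}$ shows that the process leaves every ball in finite time. We also need a crude bound on radial crossings. Since $F/A=v/\Theta=-\partial_p\log M$, the functions
\begin{equation}\label{scale}
\psi_\pm(p)=\int_{p_T}^p\frac1{r^2A(r)M(r)}\exp\Big(\mp\alpha\int_{p_T}^r\frac{dr'}{A(r')}\Big)dr
\end{equation}
satisfy $L\psi_\pm=\alpha(\mu\mp1)\partial_p\psi_\pm$. Hence $L\psi_+\le0\le L\psi_-$, and from any point of modulus $p\in(p_T,r]$,
\begin{equation}\label{crossing}
\frac{\psi_-(p)}{\psi_-(r)}\le\mathbb P(T_r<T_{p_T})\le\frac{\psi_+(p)}{\psi_+(r)} .
\end{equation}

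\subsection{A parabolic coordinate}

Set
\[
\delta=\alpha-\alpha_c,\qquad \lambda=\frac{1+\mu}2\in[0,1],\qquad y=\lambda p .
\]
For any function $Y$ we have $L\varphi(Y)=\varphi'(Y)LY+\varphi''(Y)Q(Y)$, where
\[
Q(Y)=A(\partial_pY)^2+Bp^{-2}(1-\mu^2)(\partial_\mu Y)^2 .
\]
A direct computation gives
\begin{equation}\label{Ly}
Ly=\lambda\Big(\alpha-F+\partial_pA+\frac{2A}p\Big)+\frac{B(1-2\lambda)}p,\qquad Q(y)=A\lambda^2+B\lambda(1-\lambda).
\end{equation}
The advantage of $y$ is that the field and the friction enter $Ly$ only through their difference, whatever the angle.

The coefficients \eqref{coeff} are smooth functions of $v$, and $1-v=O(p^{-2})$. Thus there is $C_0$, depending only on $Z$ and an upper bound for $\Theta$, such that
\[
A\le C_0,\qquad B\le C_0,\qquad |F-\alpha_c|+|\partial_pA|\le C_0p^{-2}\qquad\text{for }p\ge1 .
\]

\begin{lemma}\label{far}
Let $\delta>0$ and $r\ge1+4C_0/\delta$. From any point with $y\ge r+2C_0/\delta$, the process stays in $\{y>r\}$ forever with probability at least $1/2$. In particular,
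\[
h\ge\tfrac12\qquad\text{where }\ y\ge y_\delta:=1+p_T+6C_0/\delta .
\]
\end{lemma}

\begin{proof}
On $\{y\ge r\}$ we have $p\ge r$, so \eqref{Ly} gives $Ly\ge\lambda(\delta-2C_0/p)\ge\lambda\delta/2$ and $Q(y)\le C_0\lambda$. Therefore $Le^{-\delta y/(2C_0)}\le0$ there. By optional stopping, the level $y=r$ is reached with probability at most $e^{-1}$.
\end{proof}

For the rest of this section $\Theta$ is fixed, and constants may depend on it. We first check that $\kappa>0$. Since $\Phi'$ decreases on $[0,\infty)$, Chebyshev's integral inequality gives
\[
\Phi(\xi)-\xi\Phi'(\xi)=\int_0^\xi2s^2\Phi'(s)\,ds\le\tfrac23\xi^2\Phi(\xi).
\]
Thus $\Phi\ge3G$, and $B_\infty\ge A_\infty+\Theta/2$.

Let $\delta_+=\max(\delta,0)$, and define
\[
\varphi_-(y)=\int_1^ys^{\kappa-1}e^{-2/\sqrt s}\,ds,\qquad
\varphi_+(Y)=\int_1^Ys^{\kappa-1}\exp\Big(\frac2{\sqrt s}-\frac{4\delta_+s}{A_\infty}\Big)ds .
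\]

\begin{lemma}\label{thrbar}
Let $0<\alpha\le2\alpha_c$. There are constants $N\ge1$, $p_0\ge3+2p_T$ and $y_0\ge1+p_T$ such that
\begin{itemize}
\item[(a)] $L\varphi_-(y)\ge0$ on $\{y\ge y_0\}$, provided that $\delta\ge0$;
\item[(b)] $L\varphi_+(y+N\log p)\le0$ on $\{p\ge p_0\}$.
\end{itemize}
They can be chosen uniformly for $\alpha\in[\alpha_c,2\alpha_c]$.
\end{lemma}

\begin{proof}
We have $A=A_\infty+O(p^{-2})$, $B=B_\infty+O(p^{-2})$ and $B_\infty-2A_\infty=(\kappa-1)A_\infty$. So \eqref{Ly} becomes
\begin{align*}
Ly&=\delta\lambda+\frac{B_\infty(1-\lambda)-(\kappa-1)A_\infty\lambda}{p}+O\Big(\frac\lambda{p^2}+\frac1{p^3}\Big),\\
Q(y)&=\lambda\big(A_\infty\lambda+B_\infty(1-\lambda)\big)+O\Big(\frac\lambda{p^2}\Big).
\end{align*}

(a) Here $\varphi_-''/\varphi_-'=(\kappa-1)/y+y^{-3/2}$. For $y\ge1$ we have $1/p=\lambda/y\le\lambda$. As $B_\infty>A_\infty$,
\[
\frac{L\varphi_-(y)}{\varphi_-'(y)}\ge\delta\lambda+\frac{\kappa B_\infty(1-\lambda)}p+\lambda\big(A_\infty y^{-3/2}-Cy^{-2}\big),
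\]
which is nonnegative for large $y$.

(b) Choose $N\ge1$ with $\alpha N\ge(1+|\kappa-1|)B_\infty$, and let $Y=y+N\log p$. Since $L\log p=(\delta-2\alpha(1-\lambda))/p+O(p^{-2})$,
\begin{align*}
LY&=\delta\Big(\lambda+\frac Np\Big)+\frac{(B_\infty-2\alpha N)(1-\lambda)-(\kappa-1)A_\infty\lambda}p+O(p^{-2}),\\
Q(Y)&=A\Big(\lambda+\frac Np\Big)^2+B\lambda(1-\lambda).
\end{align*}
For large $p$ we have $(\lambda+1/p)/Y\le1/p$ and
\[
0\le\frac\lambda p-\frac{\lambda^2}Y=\frac{\lambda N\log p}{pY}\le\frac{N\log p}{p^2}.
\]
These bounds and the choice of $N$ give
\[
LY+\frac{\kappa-1}YQ(Y)\le\delta_+\Big(\lambda+\frac Np\Big)-\frac{\alpha N(1-\lambda)}p+\frac{C\log p}{p^2}.
\]
Because $\delta_+\le\alpha/2$, the first term on the right is at most $2\delta_+\lambda+\alpha N(1-\lambda)/(2p)$ for $p\ge N$. Also $Q(Y)\ge A_\infty\lambda/2$ and $Y\le2p$ for large $p$. Finally, $\varphi_+''/\varphi_+'=(\kappa-1)/Y-Y^{-3/2}-4\delta_+/A_\infty$. Hence
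\[
\frac{L\varphi_+(Y)}{\varphi_+'(Y)}\le-\frac{\alpha N(1-\lambda)}{2p}-\frac{A_\infty\lambda}{2(2p)^{3/2}}+\frac{C\log p}{p^2},
\]
which is negative for large $p$, uniformly in $\lambda\in[0,1]$.
\end{proof}

\subsection{Proof of Theorem \ref{threshold}}

\textbf{Recurrence and the upper bound.} Let $\alpha\le2\alpha_c$. On the sphere $p=r$ we have $Y\ge N\log r$. By Lemma \ref{thrbar}(b), from a point with $p_0<p<r$,
\[
\mathbb P(T_r<T_{p_0})\le\frac{\varphi_+(Y)}{\varphi_+(N\log r)} .
\]
Let $r\to\infty$. Since $\kappa>0$, we have $\varphi_+(\infty)=\infty$ if $\delta\le0$, and $\varphi_+(\infty)\ge c\delta^{-\kappa}$ if $\delta>0$. So the probability of never reaching $\{p\le p_0\}$ vanishes everywhere when $\delta\le0$. In all cases it is at most $C\delta_+^\kappa$ on the sphere $p=2p_0$. By \eqref{crossing}, from the sphere $p=p_0$ the process reaches the thermal ball before $T_{2p_0}$ with probability at least some $c>0$. Therefore
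\[
\hu(p_0)\le(1-c)\,\hu(2p_0)\le(1-c)\big(C\delta_+^\kappa+\hu(p_0)\big).
\]
It follows that $\hu(2p_T)\le\hu(p_0)\le C\delta_+^\kappa$, and that $h\equiv0$ if $\delta\le0$. With Lemma \ref{cycles}, this proves (i) and the upper bound in (iii).

\medskip\noindent\textbf{Transience.} Let $\delta>0$ and let $r$ be as in Lemma \ref{far}. By ellipticity and that lemma, the process started on the sphere $p=r+1$ avoids $\{p\le r\}$ forever with probability bounded below. It therefore makes only finitely many returns from that sphere to $\{p\le r\}$. Since $r$ can be arbitrarily large, (ii) follows.

\medskip\noindent\textbf{The lower bound.} Let $0<\delta\le\alpha_c$. From the sphere $p=2p_T$, the process leaves the shell $\{p_T<p<4y_0\}$ through $\{p=4y_0,\ \mu\ge0\}$ with probability at least $c$. This follows from the strong maximum principle, and the bound is uniform in $\alpha$ by compactness. At the exit point $y\ge2y_0$. If $y\ge y_\delta$ there, Lemma \ref{far} applies at once. Otherwise the process is in the set $\{y_0<y<y_\delta\}$.

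It leaves this set almost surely. Indeed, $\lambda\to0$ as $p\to\infty$ within the set, so
\[
L(p-y)=-(1-\lambda)(\alpha+\alpha_c)+O(1/p)\le-\alpha_c
\]
outside a bounded part of it. As long as the process has not left, it keeps returning to that bounded part, and from there it leaves within unit time with probability bounded below.

By Lemma \ref{thrbar}(a) and optional stopping, the exit is through $\{y=y_\delta\}$ with probability at least
\[
\frac{\varphi_-(2y_0)-\varphi_-(y_0)}{\varphi_-(y_\delta)}\ge c\,\delta^\kappa .
\]
Lemma \ref{far} now gives $\hl(2p_T)\ge c\delta^\kappa$, and Lemma \ref{cycles} completes the proof. \qed

\section{Asymptotics of the escape probability: the main estimates}\label{sec:estimates}

From now on $\alpha>1$ and $Z$ are fixed, $\Theta$ is small, and constants do not depend on $\Theta$. We use the angular variable $z=1-\mu\in[0,2]$, and put
\[
a=\frac{1+Z}2,\qquad \gamma_c=\sqrt{1+p_c^2}=\sqrt{\frac\alpha{\alpha-1}},\qquad
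\cE=\Theta^{-\omega}\exp\Big(-\frac I\Theta-\frac J{\sqrt\Theta}\Big).
\]
In this notation \eqref{omega} reads
\begin{equation}\label{omega2}
\omega=\frac a8+\frac{p_c^2}2+\frac{a\gamma_c(1-p_c^2)}4 .
\end{equation}
By Lemma \ref{cycles}, Theorem \ref{main} follows once we show that $h\asymp\cE$ on the sphere $p=2p_T$. For a constant $K\ge1$, set
\[
p_1=K\Theta^{1/4},\qquad p_2=2p_1 .
\]
Note that
\begin{equation}\label{Mratio}
\frac{M(p_2)}{M(p_1)}\to0\quad\text{and}\quad\frac{M(p_1)}{M(p_1/2)}\to0\qquad\text{as }\Theta\to0 .
\end{equation}

\subsection{Small and large momenta}

Below $p_2$, the field changes the probability of a radial crossing only by a bounded factor, and a crossing electron still has time to change its direction.

\begin{prop}\label{slow}
Fix $K\ge1$ and $z_0\in(0,1]$. For small $\Theta$ the following hold.
\begin{itemize}
\item[(a)] If $2p_T\le p\le r\le p_2$, then $M(p)\hu(p)\le CM(r)\hu(r)$ and $M(p)\hl(p)\ge cM(r)\hl(r)$.
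\item[(b)] $M(p_1)\hl(p_1)\ge cM(p_2)\min\{h:\ p=p_2,\ z\le z_0\}$.
\end{itemize}
\end{prop}

Above the critical momentum, runaway is no longer a rare event.

\begin{prop}\label{fast}
For every fixed $p_*>p_c$ there is $c>0$ such that $\hl(p_*)\ge c$ for small $\Theta$.
\end{prop}

\subsection{The intermediate shell}

In between, an escaping electron has to stay closely aligned with the field. This is the source of $J$ and $\omega$.

\begin{prop}\label{barriers}
There are constants $K\ge1$, $p_*>p_c$ and $z_0\in(0,1]$ with the following property. For small $\Theta$ there are smooth functions $U_+>0$ and $U_-$ on the shell $\{p_1\le p\le p_*\}$ such that $LU_+\le0\le LU_-$ and
\begin{itemize}
\item[(a)] $U_+\ge c$ and $U_-\le C$ for $p=p_*$;
\item[(b)] $U_\pm\le C\cE/M(p)$ for $p_1\le p\le p_2$;
\item[(c)] $U_-\ge c\,\cE/M(p_2)$ for $p=p_2$, $z\le z_0$.
\end{itemize}
\end{prop}

\section{Proof of Theorem \ref{main} assuming the main estimates}\label{sec:main}

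Take $K$, $p_*$ and $z_0$ from Proposition \ref{barriers}.

\subsection{The lower bound}

By Proposition \ref{barriers}(a) and (b), the subsolution $U_--C\cE/M(p_1)$ is nonpositive on $p=p_1$ and bounded above on $p=p_*$. On the latter sphere $h\ge c$, by Proposition \ref{fast}. The maximum principle gives
\[
h\ge c\Big(U_--\frac{C\cE}{M(p_1)}\Big)\qquad\text{for }p_1\le p\le p_* .
\]
By Proposition \ref{barriers}(c) and \eqref{Mratio}, $h\ge c\,\cE/M(p_2)$ for $p=p_2$ and $z\le z_0$. Proposition \ref{slow}(b) then gives $M(p_1)\hl(p_1)\ge c\,\cE$. Since $M(2p_T)\asymp1$, Proposition \ref{slow}(a) yields $\hl(2p_T)\ge c\,\cE$.

\subsection{The upper bound}

Since $h\le1$, Proposition \ref{barriers}(a) and the maximum principle give $h\le CU_++\hu(p_1)$ in the shell. Evaluating at $p_2$, and using Propositions \ref{barriers}(b) and \ref{slow}(a), we find
\[
\hu(p_2)\le\frac{C\cE}{M(p_2)}+C\,\frac{M(p_2)}{M(p_1)}\,\hu(p_2).
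\]
By \eqref{Mratio} the last term can be absorbed on the left, so $M(p_2)\hu(p_2)\le C\cE$. Proposition \ref{slow}(a) gives $\hu(2p_T)\le C\cE$. Together with the lower bound and Lemma \ref{cycles}, this proves $\Gamma\asymp\Theta^{-3/2}\cE\asymp\GCH$. \qed

\section{The intermediate shell: proofs}\label{sec:barriers}

\subsection{A change of variables}

Throughout this section $\Theta^{1/4}\le p\le p_c+1$. Define
\begin{equation}\label{defs}
\nu=\frac{a\gamma}{p^3},\qquad \eps=\frac{\Theta a\gamma^4}{\alpha^2p^6},\qquad
q=1-\frac1{\alpha v^2}=\frac1\alpha\Big(\frac1{p_c^2}-\frac1{p^2}\Big),\qquad b=\frac{\alpha p^2}{a\gamma}.
\end{equation}
Let $w$ be the radial coordinate given by $dw=(\nu/\alpha)\,dp$, with $w=0$ at $p_c$. A prime denotes $d/dw$. In particular,
\begin{equation}\label{qder}
q'=\frac2{a\gamma},\qquad q''=-\frac{2\alpha p^4}{a^2\gamma^4}.
\end{equation}

In the present range $\xi^2\ge c\Theta^{-1/2}$. Therefore $F=v^{-2}$ and $A=\Theta v^{-3}$ up to errors that are $O(e^{-c/\sqrt\Theta})$ together with their derivatives, and $B/p^2=\nu(1+O(\Theta/p^2))$. From \eqref{L} we obtain
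\begin{equation}\label{LL0}
\nu^{-1}L=\mathcal L+O(\Theta/p^2)\,\Delta_S+O(e^{-c/\sqrt\Theta})\,\partial_w^2+O(e^{-c/\sqrt\Theta})\,\partial_w,
\end{equation}
where
\[
\mathcal L=\frac1{p^2}\partial_w\big(p^2\eps\,\partial_w\big)+(q-z)\partial_w+\partial_z\big(z(2-z)\partial_z\big)-bz(2-z)\partial_z .
\]

We look for a solution close to $e^{S(w)-k(w)z}$ with $k$ large. The leading terms of the equation suggest $S'=2k^2$ and $\eps S'^2+qS'=2k$. Accordingly, we \emph{define} $k=k(p)>0$ by
\begin{equation}\label{kdef}
\frac1k-2\eps k^2=q .
\end{equation}
The left side decreases strictly from $+\infty$ to $-\infty$ as a function of $k$, so $k$ is well defined and smooth. Put
\[
g=2\eps k^2+\frac1{2k}=\frac3{2k}-q,\qquad \rho=\frac1{2kg}\in(0,1).
\]
Then
\begin{equation}\label{ident}
\frac{2\eps k^2}g=1-\rho,\qquad \frac qg=3\rho-1,\qquad \frac\eps{g^2}=\frac{\rho(1-\rho)}k .
\end{equation}
We introduce one more radial variable $\tau$ by $d\tau=dw/g$, denote $d/d\tau$ by a dot, and set
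\[
\beta=\frac{\dot p}p=gb,\qquad \sigma=\frac{\dot k}k,\qquad \ell=\frac{d}{d\tau}\log(p^2\eps)=-\frac{4\beta}{\gamma^2}.
\]
Differentiating \eqref{kdef} and using $\dot\eps/\eps=\beta(4v^2-6)$, we get
\begin{equation}\label{sigma}
\sigma=-\frac{q'}2-\eps'k^2=-\frac1{a\gamma}+(1-\rho)\beta(3-2v^2).
\end{equation}

\begin{lemma}\label{bounded}
Where $k\ge1$, we have $k\le Cp^2/\sqrt\Theta$. On the same set, the functions $\rho,\beta,\sigma,\ell,b,\dot g/g$ and each of their $\tau$-derivatives are bounded uniformly in $\Theta$.
\end{lemma}

\begin{proof}
If $k\ge1$, then $2\eps k^2\le g\le\frac32+|q|\le Cp^{-2}$. This bounds $k$ and $\beta$. Consider the polynomials in $\rho$ and $\beta$ whose coefficients are smooth functions of $p\in[0,p_c+1]$ independent of $\Theta$. They are bounded, and they include $\sigma$, $\ell$, $b$ and
\[
\dot g/g=(1-\rho)\big(\dot\eps/\eps+2\sigma\big)-\rho\sigma .
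\]
This class is closed under $d/d\tau$, because $\dot p=\beta p$, $\dot\rho=-\rho(\sigma+\dot g/g)$ and $\dot\beta=\beta\big(\dot g/g+\beta(2-v^2)\big)$.
\end{proof}

\subsection{An approximate solution}

Let $x=kz$. In the variables $(\tau,x)$, the operator $g\partial_w$ at fixed $z$ becomes
\[
X=\partial_\tau+\sigma x\partial_x .
\]
Suppose that $S'=2k^2+s/g$ for some function $s(\tau)$. Then
\begin{align*}
e^{-S}\partial_we^S&=2k^2+g^{-1}(X+s),\\
e^{-S}\partial_w^2e^S&=4k^4+4k^2g^{-1}(X+s+\sigma)+g^{-2}(X+s-\dot g/g)(X+s).
\end{align*}
We substitute these into $\mathcal L$ and use \eqref{kdef}, \eqref{ident} and $z/g=2\rho x$. The result is the exact identity
\begin{equation}\label{conj}
e^{-S}\mathcal Le^S=k\,\mathcal A+\mathcal B_s+k^{-1}\mathcal C_s,
\end{equation}
where
\begin{align*}
\mathcal A&=2\big(x\partial_x^2+\partial_x+1-x\big),\\
\mathcal B_s&=(1+\rho-2\rho x)(X+s)+(1-\rho)(2\sigma+\ell)-x^2\partial_x^2-2(1+b)x\partial_x,\\
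\mathcal C_s&=\rho(1-\rho)(X+s+\ell-\dot g/g)(X+s)+bx^2\partial_x .
\end{align*}
We will use the identities
\begin{equation}\label{Aact}
\begin{aligned}
&\mathcal Ae^{-x}=0,&&\mathcal A(xe^{-x})=2(1-2x)e^{-x},\\
&\mathcal A(x^2e^{-x})=8(x-x^2)e^{-x},\qquad&&\mathcal A1=2(1-x).
\end{aligned}
\end{equation}
At the next order, $\mathcal B_se^{-x}=(d_0+d_1x+d_2x^2)e^{-x}$ with
\[
d_0=(1+\rho)s+(1-\rho)(2\sigma+\ell),\qquad d_1=2(1+b)-(1+\rho)\sigma-2\rho s,\qquad d_2=2\rho\sigma-1 .
\]
Let $P=-\frac12d_0x+\frac18d_2x^2$. By \eqref{Aact}, the equation
\begin{equation}\label{corrector}
\mathcal A(Pe^{-x})+\mathcal B_se^{-x}=0
\end{equation}
holds exactly when $2d_0+d_1+d_2=0$, that is, when $s$ equals
\begin{equation}\label{s0}
s_0=-(1-\rho)\Big(\frac32\sigma+\ell\Big)-b-\frac12 .
\end{equation}
From now on $P$ is the polynomial corresponding to $s=s_0$. By Lemma \ref{bounded}, $s_0$ and the coefficients of $P$ are bounded where $k\ge1$, together with their $\tau$-derivatives.

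For constants $\Lambda_1,\Lambda_2>0$, let $S_\pm$ be any primitives of $2k^2+s_\pm/g$ with respect to $w$, where $s_\pm=s_0\mp\Lambda_2/k$. Set
\[
U_\pm=e^{S_\pm}\chi_\pm,\qquad
\chi_\pm=\Big(1+\frac Pk\Big)e^{-x}\pm\frac1{k^2}\Big(\Lambda_1+\frac{\Lambda_2}2\rho\,xe^{-x}\Big).
\]
The term $\Lambda_1k^{-2}$ does not decay in $x$. It controls the sign of $LU_\pm$ at large angles.

\begin{lemma}\label{sign}
There are $\Lambda_1,\Lambda_2$ and $k_0\ge1$ such that, for small $\Theta$ and wherever $k\ge k_0$,
\[
LU_+\le0\le LU_-,\qquad |\chi_\pm|\le C,\qquad \chi_+\ge k^{-2},\qquad\text{and}\qquad \chi_-\ge\tfrac14\ \text{ if }x\le1 .
\]
\end{lemma}

\begin{proof}
Assume $k\ge1$, and apply \eqref{LL0} and \eqref{conj} with $s=s_\pm$. The terms of order $k$ and of order $1$ vanish, by \eqref{Aact} and \eqref{corrector}. The terms of order $1/k$ are of two kinds.

Those that do not involve $\Lambda_1$ or $\Lambda_2$ are $\mathcal B_{s_0}(k^{-1}Pe^{-x})$, $k^{-1}\mathcal C_{s_0}e^{-x}$, and
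\[
O(\Theta/p^2)\,\Delta_S\big[(1+P/k)e^{-x}\big]=O(\Theta k/p^2).
\]
By Lemma \ref{bounded} their sum is at most $C_1/k$ in absolute value, uniformly in $x$, with $C_1$ independent of $\Lambda_1$ and $\Lambda_2$.

Those that involve $\Lambda_1$ or $\Lambda_2$ add up to
\[
\pm\frac1k\Big[\mathcal A\Big(\Lambda_1+\frac{\Lambda_2}2\rho xe^{-x}\Big)-\Lambda_2(1+\rho-2\rho x)e^{-x}\Big]
=\pm\frac1k\big[2\Lambda_1(1-x)-\Lambda_2e^{-x}\big].
\]

Everything else is $O((1+x)k^{-2})$, with a constant depending on $\Lambda_1$ and $\Lambda_2$. Indeed, the only terms without a factor $e^{-x}$ come from $\Lambda_1k^{-2}$, and these are at most linear in $x$. The exponentially small coefficients in \eqref{LL0} multiply quantities bounded by a power of $1/\Theta$, and $k^{-2}\ge c\Theta$. We conclude that
\[
\pm e^{-S_\pm}\nu^{-1}LU_\pm\le\frac1k\big[C_1+2\Lambda_1(1-x)-\Lambda_2e^{-x}\big]+\frac{C(\Lambda_1,\Lambda_2)(1+x)}{k^2}.
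\]
Take $\Lambda_1=C_1+2$ and $\Lambda_2=e^2(C_1+2\Lambda_1+3)$. Treating $x\ge2$ and $x\le2$ separately, we see that the bracket is at most $-(1+x)$. The right side is then negative for large $k$.

The bounds on $|\chi_\pm|$ and $\chi_-$ follow from $|P|\le C(1+x^2)$. For large $k$, the factor $1+P/k$ can be negative only where $x\ge c\sqrt k$, and there $|P|e^{-x}/k\le k^{-2}$. Since $\Lambda_1\ge2$, this gives $\chi_+\ge k^{-2}$.
\end{proof}

We now fix the shell. We are free to enlarge $k_0$, and do so once more in the next subsection. Define $p_*\in(p_c,p_c+1)$ by $q(p_*)=1/(2k_0)$. By \eqref{kdef}, the inequality $k\ge k_0$ is equivalent to $2\eps k_0^2+q\le1/k_0$. On $[p_c/2,p_*]$ this holds for small $\Theta$, since $\eps=O(\Theta)$. On $[p_1,p_c/2]$ we have $q\le-cp^{-2}$ and $\eps\le CK^{-4}p^{-2}$, so it holds if $K$ is large. With such a $K$,
\begin{equation}\label{krange}
k\ge k_0\ \text{ on }[p_1,p_*],\qquad k(p_*)\le2k_0,\qquad k(p_2)\le C .
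\end{equation}
The last bound comes from Lemma \ref{bounded}.

\subsection{Asymptotics of the phase}

In this subsection, limits of integration written as momenta refer to the corresponding values of $w$ or $\tau$.

\begin{lemma}\label{phase}
If $k_0$ is large enough, then $\int_{p_1}^{p_*}k^{-1}d\tau=O(1)$. Moreover, uniformly for $p\in[p_1,p_2]$,
\[
\int_p^{p_*}2k^2\,dw+\int_p^{p_*}s_0\,d\tau=\frac I\Theta+\frac J{\sqrt\Theta}-\omega\LT+\log M(p)+O(1).
\]
\end{lemma}

\begin{proof}
We split the range at a momentum $\bar p<p_c$ that is close to $p_c$ and independent of $\Theta$.

\medskip\noindent\textbf{Step 1: the range $[p_1,\bar p]$.} Here $|q|=-q\asymp p^{-2}$, and \eqref{kdef} can be written as
\[
k^2=\frac{|q|}{2\eps}\Big(1+\frac1{|q|k}\Big).
\]
Since $|q|/\eps\asymp p^4/\Theta$, we get $|q|k\ge c/\sqrt\Theta$, and then $k=\sqrt{|q|/(2\eps)}\,(1+O(\sqrt\Theta))\asymp p^2/\sqrt\Theta$. Hence
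\begin{equation}\label{outer1}
2k^2=\frac{|q|}\eps+\frac1{\eps k}=\frac{|q|}\eps+\sqrt{\frac2{|q|\eps}}\,\big(1+O(\sqrt\Theta)\big).
\end{equation}
Also $\rho=O(\sqrt\Theta)$ and $g=|q|(1+O(\sqrt\Theta))$. As $\sqrt\Theta\le p^2$, it follows that $\beta\asymp1$ and $\beta=1/a+O(p^2)$. By \eqref{sigma} and \eqref{s0},
\[
\sigma=\frac2a+O(p^2),\quad \ell=-\frac4a+O(p^2),\quad s_0=\frac1a-\frac12+O(p^2),\quad d\tau=\big(a+O(p^2)\big)\frac{dp}p .
\]
Therefore $\int_{p_1}^{\bar p}k^{-1}d\tau=O(1)$, and for $p\in[p_1,p_2]$,
\begin{equation}\label{outer2}
\int_p^{\bar p}s_0\,d\tau=\Big(\frac14-\frac a8\Big)\LT+O(1).
\end{equation}

\medskip\noindent\textbf{Step 2: the integral of $s_0$ over $[\bar p,p_*]$.} Write $\eps=\Theta\hat\eps(w)$, where $\hat\eps$ is smooth, positive and independent of $\Theta$. With $\eta=2\Theta k^2$ and $\zeta=1/k$, equation \eqref{kdef} reads
\begin{equation}\label{implicit}
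q(w)+\eta\,\hat\eps(w)=\zeta .
\end{equation}
Since $q(0)=0$ and $q'(0)>0$, near the origin this equation is equivalent to $w=W(\eta,\zeta)$, where $W$ is smooth, independent of $\Theta$, and $W(0,0)=0$. If $\bar p$ is close to $p_c$ and $k_0$ is large, then $w$, $\zeta$ and $\eta=(\zeta-q)/\hat\eps$ are small on $[\bar p,p_*]$. So this representation applies there, and $w=O(\eta+\zeta)$. By \eqref{qder}, \eqref{sigma} and $\alpha p_c^2=\gamma_c^2$,
\[
\sigma=-\frac1{a\gamma_c}+O(\eta+\zeta),\qquad b=\frac{\gamma_c}a+O(\eta+\zeta).
\]
We fix $\bar p$ and $k_0$ so that in addition $\sigma\le-1/(2a\gamma_c)$. Then $k$ decreases from $k(\bar p)\asymp\Theta^{-1/2}$ to $k(p_*)\asymp1$, and $d\tau=dk/(\sigma k)$. In particular $\int(\eta+\zeta)\,d\tau=O(1)$ on this range. This proves the first claim of the lemma, and it gives
\[
\int_{\bar p}^{p_*}\Big(b+\frac12\Big)d\tau=\Big(\frac{\gamma_c}a+\frac12\Big)\frac{a\gamma_c}2\LT+O(1).
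\]
Next, $1-\rho=4\eps k^3/(1+4\eps k^3)$ with $\eps\asymp\Theta$. This is $O(\Theta k^3)$ for $k\le\Theta^{-1/3}$, and $1-O(\Theta^{-1}k^{-3})$ for $k\ge\Theta^{-1/3}$. Hence
\[
-\int_{\bar p}^{p_*}(1-\rho)\sigma\,d\tau=\int_{k(p_*)}^{k(\bar p)}(1-\rho)\frac{dk}k=\Big(\frac12-\frac13\Big)\LT+O(1).
\]
Finally, $\int|\ell|\,d\tau=\int4\gamma^{-2}p^{-1}dp=O(1)$ on this range. By \eqref{s0},
\begin{equation}\label{inner2}
\int_{\bar p}^{p_*}s_0\,d\tau=\Big(\frac14-\frac{\gamma_c^2}2-\frac{a\gamma_c}4\Big)\LT+O(1).
\end{equation}

\medskip\noindent\textbf{Step 3: the integral of $2k^2$ over $[\bar p,p_*]$.} Let $\bar w=w(\bar p)$ and $\bar\eta=|q(\bar w)|/\hat\eps(\bar w)$, so that $W(\bar\eta,0)=\bar w$. As $p$ runs from $\bar p$ to $p_*$, the variable $\eta$ decreases from $\eta(\bar p)=\bar\eta+O(\sqrt\Theta)$ to a value $\eta_*\asymp\Theta$. Since $2k^2=\eta/\Theta$ and $\zeta=\sqrt{2\Theta/\eta}$, integration by parts gives
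\[
\int_{\bar p}^{p_*}2k^2\,dw=\frac1\Theta\int_{\eta_*}^{\eta(\bar p)}\Big[W\big(\eta,\sqrt{2\Theta/\eta}\big)-\bar w\Big]d\eta+O(1).
\]
Between $\bar\eta$ and $\eta(\bar p)$ the bracket is $O(\sqrt\Theta)$, so replacing the upper limit by $\bar\eta$ costs $O(1)$. Now expand $W$ to second order in $\zeta$. The remainder contributes $O\big(\sqrt\Theta\int_{\eta_*}^\infty\eta^{-3/2}d\eta\big)=O(1)$. In the terms of order zero and one, replacing $\eta_*$ by $0$ also costs $O(1)$. Thus the integral equals
\[
\frac1\Theta\int_0^{\bar\eta}\big[W(\eta,0)-\bar w\big]d\eta+\sqrt{\frac2\Theta}\int_0^{\bar\eta}W_\zeta(\eta,0)\frac{d\eta}{\sqrt\eta}+W_{\zeta\zeta}(0,0)\LT+O(1).
\]
On the curve $w=W(\eta,0)$ we have $\eta=|q|/\hat\eps$, and \eqref{implicit} gives $W_\eta=-\hat\eps\,W_\zeta$. We integrate the first term by parts, and change variables to $w$ in the first two terms. For the third term, $W(0,\cdot)$ is the inverse function of $q$. By \eqref{qder},
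\[
W_{\zeta\zeta}(0,0)=-\frac{q''(0)}{q'(0)^3}=\frac{a\gamma_cp_c^2}4 .
\]
We obtain
\begin{equation}\label{inner1}
\int_{\bar p}^{p_*}2k^2\,dw=\int_{\bar p}^{p_c}\Big(\frac{|q|}\eps+\sqrt{\frac2{|q|\eps}}\Big)dw+\frac{a\gamma_cp_c^2}4\LT+O(1).
\end{equation}

\medskip\noindent\textbf{Step 4: conclusion.} For $0<p<p_c$, the definitions \eqref{defs} and $d\gamma=v\,dp$ give
\[
\frac{|q|}\eps\,dw=\frac{1-\alpha v^2}\Theta\,d\gamma,\qquad
\sqrt{\frac2{|q|\eps}}\,dw=\sqrt{\frac{2a\alpha}\Theta}\,\frac{p_c\,d\gamma}{\sqrt{\gamma_c^2-\gamma^2}} .
\]
Their integrals over $(0,p_c)$ are, respectively,
\[
\frac{\gamma_c-1-\alpha(\gamma_c+\gamma_c^{-1}-2)}\Theta=\frac I\Theta
\qquad\text{and}\qquad
\sqrt{\frac{2a\alpha}\Theta}\;p_c\arccos\frac1{\gamma_c}=\frac J{\sqrt\Theta}.
\]
For $p\le p_2$ we have $\gamma-1=O(\sqrt\Theta)$ and $v^2=O(\sqrt\Theta)$, so their integrals over $(0,p)$ are $-\log M(p)+O(1)$ and $O(1)$. The error term in \eqref{outer1} integrates to $O(1)$. It remains to add the coefficients of $\log(1/\Theta)$ in \eqref{outer2}, \eqref{inner2} and \eqref{inner1}. By \eqref{omega2}, their sum is
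\[
\frac14-\frac a8+\frac14-\frac{\gamma_c^2}2-\frac{a\gamma_c}4+\frac{a\gamma_cp_c^2}4=-\omega .\qedhere
\]
\end{proof}

\subsection{Proof of Proposition \ref{barriers}}

Normalize $S_\pm$ to vanish at $p_*$. By Lemma \ref{sign} and \eqref{krange}, we have $U_+>0$ and $LU_+\le0\le LU_-$ on the shell, and (a) holds. By Lemma \ref{phase}, $e^{S_\pm(p)}\asymp\cE/M(p)$ for $p\in[p_1,p_2]$. Together with $|\chi_\pm|\le C$, this gives (b). Since $k(p_2)$ is bounded, there is a constant $z_0$ such that $x\le1$ for $p=p_2$ and $z\le z_0$. There $\chi_-\ge1/4$, which gives (c). \qed

\section{Small and large momenta: proofs}\label{sec:ends}

\subsection{Proof of Proposition \ref{slow}}

(a) On $[p_T,p_2]$ we have $A\asymp\Theta/p^3$, so $\int_{p_T}^{p_2}A^{-1}dp=O(p_2^4/\Theta)=O(1)$. For $2p_T\le p\le p_2$, the functions \eqref{scale} therefore satisfy
\[
\psi_\pm(p)\asymp\int_{p_T}^p\frac{v(r)}{\Theta M(r)}\,dr=\frac1{M(p)}-\frac1{M(p_T)}\asymp\frac1{M(p)} .
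\]
By \eqref{crossing}, $\mathbb P(T_r<T_{p_T})\asymp M(r)/M(p)$. The strong Markov property at $T_r$ gives both inequalities.

(b) We work on the shell $p_1/2\le p\le p_2$, with the variable $\theta=\log(p_2/p)\in[0,\log4]$. Since $\partial_p(1/M)=F/(AM)$, for any smooth function $\Psi$,
\[
ML\frac\Psi M=\frac1{p^2}\partial_p\Big(p^2(A\,\partial_p\Psi+F\Psi)\Big)+\frac B{p^2}\Delta_S\Psi
+\alpha\mu\,\partial_p\Psi+\frac\alpha p(1-\mu^2)\partial_\mu\Psi+\frac{\alpha\mu v}\Theta\Psi .
\]
On this shell $p\asymp\Theta^{1/4}$. As $\Theta\to0$, we have $pA\to0$, $p^2F\to1$ and $pB\to a$, in $C^1$ as functions of $\theta$. So for a fixed smooth function $\Psi(\theta,z)$,
\begin{equation}\label{heat}
p^3ML\frac\Psi M=-\partial_\theta\Psi+a\Delta_S\Psi+V\Psi+o(1),\qquad V=\frac{\alpha\mu vp^3}\Theta,
\end{equation}
uniformly on the shell. Here $|V|\le m-1$, where $m=16\alpha K^4+1$.

Let $H_0(z)$ be a smooth nonzero function supported in $\{z\le z_0\}$, with $0\le H_0\le1$. Let $H(\theta,\cdot)=e^{a\theta\Delta_S}H_0$ be its evolution under the heat equation on the sphere, and set
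\[
\Psi=e^{-m\theta}H-\eta_0e^{m\theta}.
\]
Since $H(\log2,\cdot)$ is strictly positive, we can choose $\eta_0>0$ so small that $\Psi\ge\eta_0$ for $p=p_1$. The right side of \eqref{heat} is at least $e^{-m\theta}H+\eta_0e^{m\theta}+o(1)$, which is positive for small $\Theta$. Thus
\[
U=\frac\Psi M-\frac1{M(p_1/2)}
\]
is a subsolution. It is nonpositive for $p=p_1/2$, and it is at most $\mathbf 1_{\{z\le z_0\}}/M(p_2)$ for $p=p_2$. By the maximum principle,
\[
h\ge M(p_2)\,U\,\min\{h:\ p=p_2,\ z\le z_0\}
\]
on the shell. By \eqref{Mratio}, $U\ge\eta_0/(2M(p_1))$ for $p=p_1$. This proves (b). \qed

\subsection{Proof of Proposition \ref{fast}}

Let $r_0=(p_c+p_*)/2$ and $z_1=q(r_0)/2\in(0,1)$. Since $\delta\ge\alpha-1$, the level $y_\delta$ of Lemma \ref{far} is bounded uniformly for $\Theta\le1$. Fix $r_1>2p_*$, independent of $\Theta$, with $r_1\ge2y_\delta$. Then $h\ge1/2$ on $\{p=r_1,\ z\le z_1\}$. It suffices to show that from any point of the sphere $p=p_*$, the process leaves the shell $\{r_0<p<r_1\}$ through this set with probability bounded below.

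Until it leaves the shell, run the process with the clock $\int Bp^{-2}dt$, whose rate lies between two positive constants. With this clock, the direction $\bp/p$ is a Brownian motion on the sphere, with generator $\Delta_S$, plus an adapted drift that is bounded uniformly in $\Theta$. After the exit time we continue it as a Brownian motion without drift.

In the original time, the radial drift in the shell is $\alpha(q-z)+O(\Theta)$. With the new clock it is therefore bounded in absolute value by a constant $C_2$, and it is at least a constant $c_2>0$ when $z\le z_1$. The martingale part of $p_t$ has quadratic variation $O(\Theta)$ per unit time.

Let $t_0=(p_*-r_0)/(4C_2)$ and $t_1=t_0+r_1/c_2$. Consider the event that $z\le z_1$ throughout $[t_0,t_1]$. For Brownian motion on the sphere its probability is bounded below, uniformly in the starting point. By Girsanov's theorem and the Cauchy--Schwarz inequality, the same holds in the presence of the bounded drift. By Doob's inequality, with probability $1-O(\Theta)$ the radial martingale, stopped at the exit time, stays within $(p_*-r_0)/4$ of zero up to time $t_1$.

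Suppose that both events occur. Then $|p_t-p_*|\le(p_*-r_0)/2$ for $t\le t_0$. After $t_0$ the radial drift is at least $c_2$, so $p_t$ stays above $r_0$ and reaches $r_1$ before time $t_1$, with $z\le z_1$. For small $\Theta$ this happens with probability bounded below, as required. \qed

\end{document}
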